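\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{stat}{Statement}
\newtheorem{Mark}{Remark}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\M}{\mathcal M}

\begin{document}

\title{Cosmological singularities of an asymmetric scalar Higgs doublet with potential interaction: stiff, radiative and oscillatory collapse}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
All finite-time singularities are classified in the flat Friedmann model with a canonical field $\Phi$ and a phantom field $\phi$, self-action constants $\alpha,\beta$ and interaction $\gamma\Phi^2\phi^2$, under the condition $\nu\equiv\alpha+\beta+4\gamma\ne0$. No asymptotic ansatz is assumed. The scale factor vanishes at every singularity, and it does so in one of three ways: as $s^{1/3}$, as $s^{1/2}$, or through infinitely many bounces between the envelopes $s^{8/9}$ and $s^{5/9}$, where $s$ is the time remaining. Necessary and sufficient conditions on the constants are found for each type. The first type arises from an open set of initial data, and the other two from a set of measure zero. In particular, there is no Big Rip for $\nu\ne0$. For $\nu=0$ and $\alpha>\beta$ a solution with a Big Rip is constructed.
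\end{abstract}

\section{Introduction}

The complete cosmological model of an asymmetric scalar Higgs doublet, in which the Hubble parameter may change sign, was studied by Ignat'ev and Kokh \cite{IK21}. They later added a kinetic coupling of the components \cite{IK24}, and Ignat'ev and Samigullina \cite{IS24} considered the potential coupling $\gamma\Phi^2\phi^2$. In \cite{IS24} the barotropic coefficient was found to tend to $\kappa=1$ at a singularity. That derivation assumes relative orders of the variables which allow the potential to be dropped. Numerical integration in the same paper produced models with a finite future, called Big Rip there. It remained unknown whether the assumed orders hold for all singular solutions.

For a canonical field, kinetic domination near the singularity was studied in \cite{Foster,Handley}, and collapse in negative potentials in \cite{Felder,GMT}. A detailed rigorous theory of homogeneous singularities is given in \cite{Ringstrom}. These works concern a positive kinetic energy. For a single phantom field, a quartic potential leads to infinite density only after infinite time \cite{ST}, and a related Little Rip was recently found inside holographic black holes \cite{Arean}. In a doublet the kinetic energy is indefinite and can be small when both velocities are large, so the single-field results do not carry over. Oscillatory approach to a singularity is known in anisotropic models \cite{BKL,DHN} and in models with several exponential potentials \cite{DIM}. Oscillations of the volume occur in Bianchi IX models with a phantom field \cite{Awad}.

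In this paper we determine all singularities of the model of \cite{IS24} outside one hyperplane in the space of constants. The main results are Statements \ref{class} and \ref{main}. They prove that the law $\kappa\to1$ is generic and identify all exceptions to it. One exception is an isotropic singularity with infinitely many bounces in finite time, which to our knowledge has not been described before. We use rescaling and compactness in the manner of Gidas and Spruck \cite{GS}, the Keller--Osserman estimate \cite{KO}, and shooting of Wa\.zewski type \cite{Hartman}. Power-law solutions are constructed by the method described in \cite{KF}.

\section{Mathematical model}

\subsection{Dynamic system}

Let $q=(\Phi,\phi)$, $p=\dot q=(Z,z)$ and $R=|q|$, where $|\cdot|$ is the Euclidean norm. The plane of the fields also carries the form $\ip pp=Z^2-z^2$. The words \emph{timelike}, \emph{null} and \emph{spacelike} refer to this form being positive, zero and negative. Put
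\[
U=\Lambda+Q-W,\qquad Q=\tfrac12(m^2\Phi^2+\mu^2\phi^2),\qquad
W=\tfrac14(\alpha\Phi^4+4\gamma\Phi^2\phi^2+\beta\phi^4),
\]
and $F=(-U_\Phi,U_\phi)$, so that $\dot U=-\ip Fp$. The equations of \cite{IS24} are
\begin{equation}\label{sys}
\dot q=p,\qquad \dot p=-3Hp+F,\qquad \dot H=U-3H^2,
\end{equation}
on the invariant Einstein--Higgs hypersurface
\begin{equation}\label{con}
3H^2=\tfrac12\ip pp+U .
\end{equation}
The barotropic coefficient is $\kappa=1-2U/(3H^2)$. In terms of $v=a^3$ and $P=vp$,
\begin{equation}\label{vP}
\dot P=vF,\qquad \ddot v=3Uv,\qquad \dot v^2=\tfrac32\ip PP+3Uv^2 .
\end{equation}
The constants are real, with $\alpha\beta\ne0$ and $m\mu\ne0$, and are otherwise arbitrary. We write
\[
w(k)=\alpha+4\gamma k^2+\beta k^4,\qquad \nu=w(1)=\alpha+\beta+4\gamma .
\]
Then $W=\Phi^4w(\phi/\Phi)/4$, and $\nu=0$ means that $W$ vanishes on the null lines. The following condition will be needed:
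\begin{equation}\label{wedge}
w\ \text{ has simple zeros }\ -1<k_1<k_2<1,\ \text{ and }\ w<0\ \text{ on }\ (k_1,k_2).
\end{equation}

\subsection{Types of singularity}

A \emph{singularity} is a finite endpoint $T$ of the maximal interval of a solution. The system is invariant under $(t,p,H)\to(-t,-p,-H)$, so it is enough to consider future endpoints. We put $s=T-t$. Positive constants $c,C$ may depend on the solution and change from line to line, and $f\asymp g$ means $cg\le f\le Cg$.

A singularity is \emph{stiff} if $v\to0$, $\dot v\to-c_*<0$, and $P$ has a finite limit $P_*$. Then $p=O(1/s)$ and $q=O(\ln s)$, and integration of \eqref{vP} gives
\begin{equation}\label{stiff}
a\sim a_0s^{1/3},\qquad q=-\frac{P_*}{c_*}\ln s+q_*+O(s^2\ln^4s),\qquad \kappa=1+O(s^2\ln^4 s),
\end{equation}
with $\ip{P_*}{P_*}=2c_*^2/3$. This is the regime found in \cite{IS24}.

A singularity is \emph{radiative} if
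\begin{equation}\label{rad}
a\sim a_0s^{1/2},\qquad |\Phi|\sim|\phi|\sim|\nu|^{-1/4}s^{-1/2},\qquad \kappa\to\tfrac13 .
\end{equation}

A singularity is \emph{oscillatory} if $R\asymp s^{-2/3}$ and there are times $t_n\uparrow T$ such that $s_n=T-t_n$ satisfies $s_{n+1}\asymp s_n$ and
\begin{equation}\label{osc}
a(t_n)\asymp\max_{[t_n,t_{n+1}]}a\asymp s_n^{5/9},\qquad \min_{[t_n,t_{n+1}]}a\asymp s_n^{8/9}.
\end{equation}
In this case $a\to0$ while $H$ changes sign infinitely often.

By a \emph{Big Rip} we mean a singularity with $a\to\infty$ and $H\to+\infty$.

\subsection{A monotone function}

Euler's identity gives $q\cdot\nabla U=4U-2Q-4\Lambda$. Define $\M=v(\ip qp+6H)=\ip qP+2\dot v$. By \eqref{con} and \eqref{vP},
\begin{equation}\label{mon}
\dot\M=v\bigl(\ip pp-q\cdot\nabla U+6U\bigr)=v\,(6H^2+2Q+4\Lambda).
\end{equation}
The quartic constants have cancelled. Hence $\M$ increases whenever $R$ is large, and it never decreases if $\Lambda\ge0$.

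\begin{Mark}
For $\Lambda\ge0$, formula \eqref{mon} shows that the only solution with both $q$ and $a$ periodic is $q\equiv0$, $H\equiv0$, which requires $\Lambda=0$. The almost Euclidean phase seen in \cite{IS24} at $\Lambda=0$ therefore cannot be closed into an exact cycle.
\end{Mark}

\section{Qualitative analysis at large values of the variables}

In Sections \ref{s:open}, \ref{s:above} and \ref{s:aff}, the potential in \eqref{sys}--\eqref{con} is allowed to be a general polynomial of degree at most four.

\subsection{Stability of the stiff regime}\label{s:open}

Take a solution with a stiff singularity at $T$, and perturb its initial data and the coefficients of $U$. Fix $t_1$ close to $T$ and put $s_1=T-t_1$. For a small perturbation, at $t_1$ we have
\[
|\dot v+c_*|<c_*/4,\qquad |P|<|P_*|+1,\qquad v<2c_*s_1,\qquad R\le C|\ln v|,
\]
with $C$ independent of $t_1$. As long as $|\dot v+c_*|\le c_*/2$ and $|P|\le|P_*|+2$, we have $|dq/dv|\le C/v$, so $R\le C|\ln v|$ persists with a larger constant. By \eqref{vP}, the total variation of $\dot v$ and $P$ is then at most $C\int_0^{2c_*s_1}v\ln^4v\,dv$. This is less than $\min(c_*/4,1)$ if $s_1$ is small. The bounds therefore hold until $v$ reaches zero, which takes time at most $4s_1$, and $\dot v$ and $P$ converge. We obtain the following.

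\begin{stat}\label{open}
A stiff singularity persists under small changes of the initial data and of the coefficients of $U$, and its time varies continuously. There is $t_1<T$ such that all nearby solutions have $H<0$ from $t_1$ until their singularity.
\end{stat}

\subsection{Potentials bounded from above}\label{s:above}

Suppose that $U+|F|\le U_0$ along a singular solution, with $U_0>0$. Since $\dot H\le U_0$, both $H$ and $v$ are bounded above. The function $E=\int^tv(U_0-U)\,dt$ is nondecreasing, and \eqref{vP} gives
\[
\dot v=-3E+O(1),\qquad |P|\le E+O(1),\qquad \dot v^2\le\tfrac32|P|^2+O(1).
\]
Since $9>3/2$, $E$ is bounded. Hence $v$, $\dot v$ and $P$ have finite limits. If $v(T)>0$, then $q,p,H$ are bounded and there is no singularity. If $v(T)=\dot v(T)=0$, then
\[
v(t)=3\int_t^T(t'-t)\,Uv\,dt'\le\tfrac32U_0s^2\sup_{[t,T)}v,
\]
which forces $v\equiv0$ near $T$. Only $v(T)=0$, $\dot v(T)<0$ remains.

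\begin{stat}\label{above}
If $U+|F|$ is bounded above along a singular solution, the singularity is stiff. This applies, in particular, if $q$ is bounded, and to every singular solution if $W$ is positive definite.
\end{stat}

\subsection{Motion in a null direction}

Suppose that on an interval starting at $t_1$ the potential has a fixed sign, $|H|\le|p|$, and $|F|\le\epsilon|U|$ with $\epsilon\le1/8$. Then $\dot v$ is monotone, and
\[
\int_{t_1}^t|\dot P|\,dt\le\frac\epsilon3\,|\dot v(t)-\dot v(t_1)|\le\epsilon\bigl(|P(t)|+|P(t_1)|\bigr).
\]
It follows that
\begin{equation}\label{mom}
\int_{t_1}^t|\dot P|\,dt\le4\epsilon|P(t_1)| .
\end{equation}

Now let $\nu\ne0$, and suppose that at a singularity $H/|p|\to0$ and $p/|p|$ tends to a null vector $e$. This singularity is not stiff, so $q$ is unbounded by Statement \ref{above}. Hence $R\to\infty$, $q/R\to e$, $U\sim-\nu\Phi^4/4$ and $|F|=O(|U|/R)$. By \eqref{mom}, $P\to P_*\ne0$, and so $\dot v=3|P|H/|p|\to0$. Also $v\to0$, since otherwise $p$ would be bounded. A positive concave function cannot satisfy $v,\dot v\to0$ at a right endpoint. Therefore $U>0$ and $\nu<0$.

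Introduce $\tau$ by $d\tau=dt/v$. Then $dq/d\tau=P$, so $\tau\to\infty$, $q\sim P_*\tau$, and $U=c_0\tau^4B$ with $c_0>0$ and $B\to1$. Put $Y=\ln(c_0\tau^6v^2)$ and $\ell=\ln\tau$. With primes for $d/d\ell$,
\[
Y'=6+2\tau\dot v=o(e^\ell),\qquad Y''=Y'+6(Be^Y-1),
\]
and consequently
\begin{equation}\label{Yint}
Y'(\ell)=-6\int_\ell^\infty e^{\ell-\ell_1}\bigl(Be^{Y}-1\bigr)\,d\ell_1 .
\end{equation}
Fix $\epsilon>0$. If $Y\ge\epsilon$ and $Y'\ge0$ at a large $\ell$, the differential equation preserves both inequalities, which contradicts \eqref{Yint}. So either $Y<\epsilon$ eventually, or $Y\ge\epsilon$ eventually. In the second case \eqref{Yint} gives $Y'\le-c$, which is absurd. The same argument shows that $Y>-\epsilon$ eventually.

Thus $Y\to0$, and $Y'\to0$ by \eqref{Yint}. This means that $\dot v\sim-3/\tau$ and $U\sim(\tau v)^{-2}\sim H^2$. Then $\dot H\sim-2H^2$ and $H\sim-1/(2s)$. Together with $U\sim|\nu|\Phi^4/4$ and $v\sim c_0^{-1/2}\tau^{-3}$, this gives \eqref{rad}.

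\begin{stat}\label{null}
Let $\nu\ne0$. If at a singularity $H/|p|\to0$ and $p/|p|$ tends to a null vector, then $\nu<0$ and the singularity is radiative. Moreover $|P|\asymp1$ and $|H|\asymp R^2$.
\end{stat}

\subsection{Scaling transformations and limit solutions}\label{s:lim}

Define
\[
G=\sum_{1\le|j|\le4}|\partial^jU(q)|,\qquad D^2=|p|^2+H^2+G,\qquad \chi=H/D\in[-1,1].
\]
By \eqref{con}, $|U|\le3D^2$. Since $\alpha\beta\ne0$, we have $G\ge c(1+R)$, so $D\to\infty$ at every singularity.

Take a sequence of states at times $t_n$ with $D_n\to\infty$, and apply the transformation
\[
t\to D_n(t-t_n),\qquad q\to q-q_n,\qquad (p,H)\to(p,H)/D_n,\qquad U\to U(q_n+\cdot)/D_n^2 .
\]
This is the similarity transformation of \cite{IS24} combined with a shift of the fields. It preserves \eqref{sys}, \eqref{con}, $\chi$ and $p/D$. The new initial data and the coefficients of the new potentials are bounded. A subsequence therefore converges to a \emph{limit solution} with a polynomial potential, uniformly on compact parts of the maximal interval of the limit. The limit has $D(0)=1$. Its $D$ never vanishes, because a state with $D=0$ is an equilibrium.

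Suppose that $t_n\to T$ on a solution whose singularity is not stiff. Then \emph{no limit solution has a stiff singularity at either end}. Indeed, by Statement \ref{open}, one in the future would make the singularity at $T$ stiff. One in the past would give the original solution singularities at times $t_n-O(1/D_n)$, where it is regular.

We call the model \emph{degenerate} if $\alpha\beta=4\gamma^2$ and $\alpha\gamma<0$. In all other cases $\nabla W\ne0$ for $q\ne0$, so $|F|\asymp G\asymp R^3$ for large $R$. The higher derivatives of $U$ are then $O(1+R^2)=o(D^2)$, and \emph{every limit potential is affine}.

If such a limit has $F\ne0$, then $D_n^2\asymp R_n^3$ and $W(q_n)=O(R_n^3)$. Hence $q_n$ stays at a bounded distance from a ray on which $W=0$. By Euler's identity the limit force is orthogonal to this ray with respect to $\ip\cdot\cdot$. For $\nu\neq0$ the ray is not null, so the limit force is not null. The force is spacelike exactly when the ray is timelike.

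\subsection{Affine potentials}\label{s:aff}

Let $U$ be affine, with $F$ zero or non-null. Consider a maximal solution with $D\neq0$ and with no stiff singularity at either end. If $|\chi|=1$ at one instant, then $p=0$ and $G=0$, so $\chi\equiv\pm1$. We set this case aside. Below, $(x,y)$ are affine coordinates in which $\ip pp=\dot x^2-\dot y^2$, and $k>0$ is a constant.

\emph{1. $F=0$.} Here $P\ne0$ is constant. If $\ip PP>0$, then \eqref{vP} shows that $v$ has a simple zero, which is a stiff singularity. If $\ip PP<0$, then $U>0$, $v$ is a hyperbolic cosine, and $\chi\to\pm1$ as $t\to\pm\infty$. If $P$ is null, then $H$ is constant and $|p|\propto e^{-3Ht}$. In this last case $\chi$ runs from $0$ to $1$, or from $-1$ to $0$, unless $H=U=0$. We call the solution with $H=U=0$ and constant null $p$ a \emph{free null motion}.

\emph{2. $F$ timelike.} Take $U=-kx$, so that $\dot P_x=kv$. After a time reversal we may assume $\dot x(0)\ge0$. Then $x$ increases, and the solution is global to the future by Statement \ref{above}. Also $H\le H_0$ for some $H_0>0$, so $\ddot x\ge k-3H_0\dot x$ and $x\to\infty$. Eventually $\dot H\le-1-3H^2$, and $H$ blows up. This case is therefore impossible.

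\emph{3. $F$ spacelike.} Take $U=ky$. Then $P_x$ is constant and $\dot P_y=kv$, so $y$ is eventually monotone.

Suppose that $y$ is bounded above to the future. The solution is then global by Statement \ref{above}. The limit $y\to-\infty$ would make $H$ blow up, so $y$ has a finite limit. Then $U$ is bounded, and so is $H$, by the Riccati equation in \eqref{sys}. Since $\ddot y=k-3H\dot y\ge k/2$ whenever $|\dot y|\le c$, we get $|\dot y|\ge c$ eventually, a contradiction.

Hence $y\to+\infty$ at the future end. Near that end $v$ is convex and $P_y$ is positive and increasing. There are two possibilities.

If $\dot v$ becomes positive, it stays positive. Then $|p|$ grows at most linearly, and the solution is global. The equation $\dot H=ky-3H^2$ gives $H\to\infty$, so $p\to0$ and $\chi\to1$.

Otherwise $\dot v$ increases to a limit $\le0$. Then $\int vy\,dt<\infty$, so $\int v\,dt<\infty$ and $P\to P_*$ with $P_{*y}>0$. Also $v\to0$: on an infinite interval because $v$ is integrable, and on a finite one because $y$ is unbounded. As the end is not stiff, $\dot v\to0$, and therefore $\chi\to0$. By \eqref{vP}, $v^2U\to-\frac12\ip{P_*}{P_*}$. On the other hand $\int v^2U\,dy=\int vUP_y\,dt<\infty$. Hence $P_*$ is null.

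The past end is treated by time reversal. If $\chi\to0$ at both ends, then $P_x\ne0$ and $P_y$ increases from $-|P_x|$ to $|P_x|$. We call such a solution a \emph{reflection}. Its momentum is timelike and moves along a segment from one null ray to the other. So $z$ has exactly one zero, and that zero is simple.

\begin{stat}\label{aff}
For the solutions considered in this subsection, either $\chi\equiv\pm1$, or $|\chi|<1$ everywhere. In the second case $\chi$ tends to $0$ or $1$ at the future end, and to $0$ or $-1$ at the past end. If $\sup|\chi|<1$, the solution is a free null motion or a reflection; in both cases $Z\ne0$ and $|z|\le|Z|$.
\end{stat}

\section{Asymptotic properties of the model near the singularity}

In this section $\nu\ne0$, and we fix a solution with a singularity that is not stiff. By Statement \ref{above}, $q$ is unbounded. The model is assumed nondegenerate until Section \ref{s:deg}. Statement \ref{aff} then applies to every limit solution taken along times tending to $T$.

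\subsection{Exclusion of nearly de Sitter stages}

We show that
\begin{equation}\label{nodS}
\limsup_{t\to T}|\chi|<1 .
\end{equation}

Suppose first that $\limsup\chi=1>\liminf\chi$. Choose $\chi_0\in(0,1)$ above the lower limit. There are times $t_n'<t_n$, both tending to $T$, such that $\chi(t_n')\to1$, $\chi(t_n)=\chi_0$, and $\chi\ge\chi_0$ between them. A limit solution taken at $t_n$ has $\chi<1$ everywhere, and $\chi(t^*)<\chi_0$ for some $t^*<0$. For large $n$ the rescaled time $t_n'$ must then lie in $[t^*,0]$, where $\chi$ is bounded away from $1$. This is a contradiction. The case $\liminf\chi=-1<\limsup\chi$ is excluded in the same way, using entry times and the future end of the limit.

It remains to exclude $|\chi|\to1$. In that case $H$ has a fixed sign and $|H|\to\infty$. Moreover
\[
p=o(H),\qquad \dot H=o(H^2),\qquad U\sim3H^2,
\]
so $R\to\infty$ and $|H|\le CR^2$. Put $N=\int^t|H|\,dt$. Since $\ln|H|=o(N)+O(1)$, we have $N\to\infty$. The vector $b=(3Hp-F)/R^3$ satisfies
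\[
\dot b=-3Hb+\frac{3\dot Hp-\dot F}{R^3}-\frac{3\dot R}{R}\,b=-3Hb+o(|H|)\,(1+|b|).
\]
For $H>0$ this gives $b\to0$. For $H<0$, either $b\to0$ or $|b|\ge ce^{2N}$ eventually. The latter contradicts $|b|\le C(1+H^2)=e^{o(N)}$. In both cases, therefore,
\[
p=\frac{F+o(R^3)}{3H}.
\]
Now consider the bounded function $\psi=-\operatorname{sgn}(H)\,R^{-10}\ip FF\,U$. Using $\dot U=-\ip Fp$ and $U/(R^2|H|)=O(1)$, we find
\[
\dot\psi=\frac{R^2}{3|H|}\left(\frac{\ip FF^2}{R^{12}}+o(1)\right)+O(1).
\]
For large $R$ we have $\ip FF^2R^{-12}+|U|R^{-4}\ge c$, because the leading part of $F$ is not null on the zero rays of $W$. Since $(R^2/|H|)\,UR^{-4}=O(1)$, it follows that $\dot\psi\ge cR^2/|H|-C$. Hence $R^2/|H|$ is integrable up to $T$. But $|\dot R|/R\le CR^2/|H|$, so $R$ is bounded. This contradiction proves \eqref{nodS}.

By \eqref{nodS} and Statement \ref{aff}, every limit solution is a free null motion or a reflection.

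\subsection{Sequence of reflections}

A reflection among the limits produces zeros of $z$ arbitrarily close to $T$. If there are no such zeros, all limits are free null motions. Then $H/|p|\to0$ and $\ip pp/|p|^2\to0$. There are only four null unit vectors, so $p/|p|$ converges, and the singularity is radiative by Statement \ref{null}.

Assume from now on that the zeros of $z$ accumulate at $T$. All limits have $Z\ne0$ and $|z|\le|Z|$. After the change $q\to-q$, if necessary, we therefore have near $T$
\begin{equation}\label{ZD}
Z\asymp|p|\asymp D\ge cR^{3/2},\qquad \limsup|z|/Z\le1,\qquad R\asymp\Phi\uparrow\infty .
\end{equation}
A limit taken along zeros of $z$ is a reflection. So these zeros are eventually simple, and they form a sequence $t_n\uparrow T$ of alternating minima and maxima of $\phi$.

Write $\Phi_n$ and $R_n$ for the values at $t_n$. By Section \ref{s:lim}, $D(t_n)\asymp R_n^{3/2}$, and $q(t_n)$ is at a bounded distance from a ray $\phi=k^{(n)}\Phi$ with $w(k^{(n)})=0$ and $|k^{(n)}|<1$. At $t_n$ we have $\dot z=U_\phi\sim-\Phi^3w'(k^{(n)})/4$. Thus $w'(k^{(n)})$ is negative at minima of $\phi$ and positive at maxima.

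For every $\epsilon>0$ there is $L$ such that $\bigl||z|/Z-1\bigr|\le\epsilon$ whenever $\Phi$ is farther than $L$ from all $\Phi_n$. Otherwise we could take a limit along times whose distance from all $\Phi_n$ tends to infinity, and this limit would be a reflection. Its zero of $z$ would give some $\Phi_n$ at a bounded distance, a contradiction. Fix $\epsilon$ so that $1-\epsilon$ exceeds the modulus of every zero of $w$ in $(-1,1)$.

Consider a \emph{leg} $[t_n,t_{n+1}]$ starting at a minimum of $\phi$. The other legs are treated by $\phi\to-\phi$. The slope $d\phi/d\Phi$ is bounded, and it lies in $[1-\epsilon,1+\epsilon]$ except within distance $L$ of the ends. So for some $\lambda_n$ in that interval
\[
(\lambda_n-k^{(n+1)})\,\Phi_{n+1}=(\lambda_n-k^{(n)})\,\Phi_n+O(1).
\]
The two zeros are distinct, and $\Phi_{n+1}>\Phi_n\to\infty$. Hence for large $n$
\begin{equation}\label{geom}
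k^{(n)}<k^{(n+1)},\qquad 1+c\le\Phi_{n+1}/\Phi_n\le C .
\end{equation}
Since $w'(k^{(n)})<0<w'(k^{(n+1)})$, condition \eqref{wedge} holds. The leg stays at a bounded distance from the sector between the two rays, so $|\phi|\le(1-c)\Phi$. It crosses any intermediate zero rays of $W$ transversally, and there are at most two of them.

\subsection{Rates of the oscillatory collapse}

By \eqref{ZD} and $|\phi|\le(1-c)\Phi$, we have $\M\asymp R|P|$. Using $|H|\le C|p|$ and $R\le C|p|$ in \eqref{mon}, we get
\begin{equation}\label{dM}
0\le\ln\frac{\M(t_{n+1})}{\M(t_n)}\le\frac C{R_n}\int_{t_n}^{t_{n+1}}|H|\,dt+C(t_{n+1}-t_n).
\end{equation}
The right side is bounded, because $|H|\,dt\le C\,d\Phi$. So on the leg $|P|\asymp P_n:=\M(t_n)/R_n$. Put
\[
f=v/P_n\asymp1/|p|,\qquad d\sigma=dt/f\asymp d\Phi .
\]
Then \eqref{vP} takes the form
\begin{equation}\label{Liou}
(\ln f)_{\sigma\sigma}=3Uf^2 .
\end{equation}
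By \eqref{ZD}, $f\le CR_n^{-3/2}$ on the leg, and $f\asymp R_n^{-3/2}$ at its ends.

Let $d$ be the $\sigma$-distance to the set formed by the ends of the leg and its crossings with the intermediate rays. For a fixed large $L_1$, the part $d\ge L_1$ consists of at most three intervals. On each of them $U$ has a fixed sign and $|U|\ge cR_n^3d$. The first interval has length $\asymp R_n$, and $U>0$ on it.

We use two elementary estimates, in which $U_1>0$ is a constant.

(a) If $U\ge U_1$ on $[\sigma-\delta,\sigma+\delta]$, then $f(\sigma)\le C/(\delta\sqrt{U_1})$. Indeed, in one of the two directions $f$ is nondecreasing. In that direction \eqref{Liou} gives $(\ln f)_\sigma^2\ge3U_1(f^2-f(\sigma)^2)$, which forces blow-up within distance $\pi/(2f(\sigma)\sqrt{3U_1})$.

(b) An interval on which $U\le-U_1$ has duration at most $\pi/\sqrt{3U_1}$ in $t$. This is Sturm comparison for the positive solution $v$ of $\ddot v=3Uv$.

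By (a) and (b), the part of the leg with $2^j\le d\le2^{j+1}$ and $2^j\ge2L_1$ lasts at most $C(2^jR_n^3)^{-1/2}$. The rest has bounded $\sigma$-length and lasts at most $CR_n^{-3/2}$. Summation over $j$ gives $t_{n+1}-t_n\le CR_n^{-3/2}$. The reverse bound holds because the zero of $z$ in each limiting reflection is simple. With \eqref{geom} we obtain
\begin{equation}\label{sR}
s\asymp R^{-3/2}.
\end{equation}

Estimate (a) in the middle of the first interval gives $f_{\min}\le CR_n^{-3}$, so the minimum of $f$ is interior. From that point until $f$ doubles, $(\ln f)_{\sigma\sigma}\le CR_n^4f_{\min}^2$. The doubling occurs within distance $CR_n$, so $R_n^6f_{\min}^2\ge c$. Thus
\begin{equation}\label{frange}
f_{\min}\asymp R_n^{-3},\qquad f_{\max}\asymp R_n^{-3/2}.
\end{equation}

Finally, $3\int|H|\,dt$ is the total variation of $\ln f$. On each of the intervals with $d\ge L_1$, the function $\ln f$ is convex or concave and has range $O(\ln R_n)$. The rest of the leg contributes $O(1)$. By \eqref{geom}, the right side of \eqref{dM} is therefore summable in $n$. So $\M$ has a finite positive limit, and
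\begin{equation}\label{PR}
|P|\asymp1/R,\qquad v\asymp f/R .
\end{equation}
On the $n$th leg the maximum of $v$ is thus of order $R_n^{-5/2}\asymp s_n^{5/3}$, and the minimum is of order $R_n^{-4}\asymp s_n^{8/3}$. This is \eqref{osc}, and the singularity is oscillatory.

\subsection{Degenerate models}\label{s:deg}

Now $W=\frac14\operatorname{sgn}(\alpha)S^2$, where $S=\sqrt{|\alpha|}\,\Phi^2-\sqrt{|\beta|}\,\phi^2$. Since $\nu\ne0$, the zero lines of $S$ are not null, and $\nu$ has the sign of $\alpha$.

\emph{1. $\alpha>0$.} Here $U\le C(1+R^2)$, $|S|\le CD$ and $cR^2\le G\le C(1+R^2+R|S|)$. In particular $R/D$ is bounded.

Along times with $R/D\to0$, the limit potential is a constant $\le0$. By case 1 of Section \ref{s:aff}, the limit is a free null motion.

Along times with $R/D\to\lambda>0$, rescale by $R_n$ instead of $D_n$. A subsequence of $q_n/R_n$ tends to one of the four unit zeros $e$ of $S$. The limit potential is $Q(e)-ky^2$, where $k>0$ depends only on $e$, and $y$ is now either the timelike or the spacelike coordinate. By Statement \ref{above} the limit solution exists for all real $t$. The Riccati equation then gives $3H^2\le Q(e)$, and its integral over $[0,1]$ gives $\int_0^1y^2dt\le C$. Since $\ddot y+3H\dot y=\pm2ky$ is linear with bounded coefficients, $|y(0)|+|\dot y(0)|\le C$. The constraint bounds the other velocity. Hence $1/\lambda=D(0)\le C$, with $C$ independent of the sequence.

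The limit values of $R/D$ as $t\to T$ form an interval, which we have shown to lie in $\{0\}\cup[1/C,\infty)$. If $R/D\ge c$, then $|p|\le CR$ and $q$ is bounded, which is false. So $R/D\to0$, and all limits are free null motions. Statement \ref{null} then gives $\nu<0$, a contradiction. Hence all singularities of these models are stiff.

\emph{2. $\alpha<0$.} Put $C_0=1+|\Lambda|$ and $V=U+C_0\ge1+Q+S^2/4$. Then $|F|^2\le C(1+R^2)V\le CV^2$. Since $\dot H\ge-C_0-3H^2$, the function $\arctan H+Ct$ increases, so $H$ has a finite or infinite limit. A finite limit would make $V$ and $F$ integrable and $p$ bounded. So $|H|\to\infty$. Completing the square gives
\begin{equation}\label{pH}
\frac d{dt}\frac{|p|^2}H=-3|p|^2+\frac{2F\cdot p}H-\frac{U|p|^2}{H^2}\le-\Bigl(3-\frac{C_0}{H^2}\Bigr)|p|^2+C(1+R^2).
\end{equation}
Let $E=\int_{t_0}^t|p|^2dt$, so that $R^2\le2R(t_0)^2+2(T-t_0)E$. As $q$ is unbounded, $E\to\infty$. For $t_0$ close to $T$, integration of \eqref{pH} gives $-|p|^2/H\ge E-C$. Hence $H\to-\infty$, and $Y=|p|^2/|H|$ exceeds $1+R^2$ near $T$. Now \eqref{pH} gives $\dot Y\ge(3|H|-C)Y$. Thus $vY\ge c$, that is,
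\begin{equation}\label{Plow}
|P|^2\ge c|\dot v| .
\end{equation}

Since $\dot v<0$ and $3\int^tvV\,dt=\dot v+O(1)$, the function $vV$ is integrable. So $\dot v$ and $P$ converge, and $v\to0$ because $H$ is unbounded. The singularity is not stiff, so $\dot v\to0$. Using $v=o(|\dot v|)$, we get
\[
|P-P_*|\le C\int_t^TvV\,dt\le C|\dot v| .
\]
By \eqref{Plow}, $P_*\ne0$. Next, $v^2V\to-\frac12\ip{P_*}{P_*}$ by \eqref{vP}, while $\int v^2V|p|\,dt<\infty$ and $\int|p|\,dt=\infty$. So $P_*$ is null. Since $H/|p|=\dot v/(3|P|)\to0$, the singularity is radiative by Statement \ref{null}.

All cases have now been examined, and the classification is as follows.

\begin{stat}\label{class}
Let $\nu\ne0$. Every singularity of \eqref{sys}--\eqref{con} is stiff, radiative or oscillatory. A radiative singularity requires $\nu<0$, and an oscillatory one requires \eqref{wedge}. In all cases $a\to0$, so there is no Big Rip and no singularity at a finite nonzero scale factor.
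\end{stat}

\section{Existence of the singularities and the influence of the constant $\gamma$}

\subsection{Power-law solutions}

Stiff singularities exist for all constants. Take $q=0$, $z=0$, $H<0$ and let $Z\to\infty$. The limit solution has $U\equiv0$ and a linearly decreasing $v$, so Statement \ref{open} applies.

For the other power laws put $u_\pm=\Phi\pm\phi$. Then
\[
\ddot u_\pm+3H\dot u_\pm=-2\,\partial U/\partial u_\mp,\qquad 3H^2=\tfrac12\dot u_+\dot u_-+U,
\]
\[
W=\frac\nu{64}(u_+^4+u_-^4)+\frac{\alpha-\beta}{16}u_+u_-(u_+^2+u_-^2)+\frac{3\alpha+3\beta-4\gamma}{32}u_+^2u_-^2 .
\]
Where $H\ne0$, these equations imply the equation for $\dot H$. Take $j=1/2$ if $\nu<0$, and $j=1$ if $\nu=0$. Substitute
\[
u_+=s^{-j}y_1,\qquad u_-=s^jy_2,\qquad \dot u_+=s^{-j-1}y_3,\qquad \dot u_-=s^{j-1}y_4 .
\]
In both cases $\tilde U=s^2U$ is a polynomial in $y_1,y_2,s$. With $h=sH=\pm[(y_3y_4/2+\tilde U)/3]^{1/2}$ and primes for $d/d(-\ln s)$, we get the autonomous system
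\begin{equation}\label{ysys}
\begin{aligned}
&y_1'=y_3-jy_1,&&y_3'=-(j+1+3h)y_3-2\tilde U_{y_2},\\
&y_2'=y_4+jy_2,&&y_4'=(j-1-3h)y_4-2\tilde U_{y_1},\qquad s'=-s .
\end{aligned}
\end{equation}
It is smooth near any equilibrium with $s=0$ and $h\ne0$. The linear form $ds$ is a left eigenvector of the linearization with eigenvalue $-1$, so it does not vanish on the stable subspace. The stable manifold therefore contains points with $s>0$. Each of them gives a solution for which $y$ tends to the equilibrium with an error bounded by a positive power of $s$. We look for equilibria $y=(A,B,jA,-jB)$.

For $\nu<0$ we have $\tilde U|_{s=0}=|\nu|y_1^4/64$. The values
\[
A^4=16/|\nu|,\qquad AB=-4,\qquad h=-\tfrac12
\]
give an equilibrium. The corresponding solution satisfies \eqref{rad}.

For $\nu=0$ we have $\tilde U|_{s=0}=\frac18(m^2+\mu^2)y_1^2-\frac1{16}(\alpha-\beta)y_1^3y_2$. If $\alpha>\beta$, let $n$ be the unique positive root of
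\begin{equation}\label{n}
3(\alpha-\beta)\,n(1+2n)=(m^2+\mu^2)(2+3n).
\end{equation}
Substitution shows that
\[
A^2=\frac{8(2+3n)}{\alpha-\beta},\qquad AB=2n,\qquad h=n
\]
give an equilibrium of \eqref{ysys}. It describes an expanding solution, and it shows that the hypothesis $\nu\ne0$ in Statement \ref{class} cannot be removed.

\begin{stat}\label{rip}
If $\gamma=-(\alpha+\beta)/4$ and $\alpha>\beta$, the model has a Big Rip solution with $a\sim a_0s^{-n}$, $\Phi\sim\phi\sim A/(2s)$ and $\kappa\to-1-2/(3n)$, where $n$ is given by \eqref{n}.
\end{stat}

\subsection{Solutions with infinitely many bounces}

Let $\nu\ne0$ and let \eqref{wedge} hold, so that the model is nondegenerate. Put $\Phi=\rho\cosh\theta$, $\phi=\rho\sinh\theta$ and $\theta_i=\operatorname{artanh}k_i$. Choose $\delta>0$ so that $W>0$ for $\theta\in[\theta_1-2\delta,\theta_1)\cup(\theta_2,\theta_2+2\delta]$. For large $\rho_0$ let
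\[
\Gamma=\{\rho>\rho_0/2,\ \ \theta_1-\delta<\theta<\theta_2+\delta\},\qquad I=\M/v=\rho\dot\rho+6H .
\]
The constraint and \eqref{mon} become
\begin{equation}\label{polar}
6H^2=\dot\rho^2-\rho^2\dot\theta^2+2U,\qquad \dot I+3HI=6H^2+2Q+4\Lambda .
\end{equation}
In particular, the inequality $I>0$ is preserved in $\Gamma$. At a point of $\Gamma$ where $H=\dot\rho$, these relations give $U\ge\frac52H^2$ and
\begin{equation}\label{trans}
\frac d{dt}(H-\dot\rho)=U+\frac{6U-5H^2-2Q-4\Lambda}{\rho}\ge\tfrac52H^2-C\rho .
\end{equation}

Fix $\theta_0\in(\theta_1,\theta_2)$, and let $U_0\asymp\rho_0^4$ be the potential at $(\rho_0,\theta_0)$. Consider the initial data at this point with
\[
\dot\rho=\tfrac12\sqrt{U_0},\qquad H=\eta\sqrt{U_0},\qquad |\eta|\le\eta_0=\sqrt{3/8},
\]
and with $\dot\theta\ge0$ determined by \eqref{polar}. All of them have $I\asymp\rho_0^3$. Let $\mathcal B$ be the set of $\eta$ for which the solution reaches $H>\dot\rho$ without having left $\Gamma$. This set is relatively open and contains $\eta_0$.

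For $\eta=-\eta_0$, the limit solution as $\rho_0\to\infty$ has a constant positive potential, timelike $P$ and $H<0$. It collapses to a stiff singularity. By Statement \ref{open}, for large $\rho_0$ the actual solution has $H<0$ throughout. Since $I>0$, it has $\dot\rho>0>H$ in $\Gamma$, so $-\eta_0\notin\mathcal B$.

Hence $\mathcal B$ has a boundary point $\eta_*\notin\mathcal B$. While the corresponding solution is in $\Gamma$, we have $H\le\dot\rho$ and $0<I\le(\rho+6)\dot\rho$, so $\rho$ increases. We prove three facts about this solution, for large $\rho_0$.

\emph{1. It satisfies $I>\rho^{9/4}$ while it is in $\Gamma$.} At a first instant of equality we would have
\[
-3HI\le\dot I\le\tfrac94\rho^{5/4}\dot\rho=\tfrac94\rho^{1/4}(I-6H).
\]
This gives $H\ge-\rho^{1/4}$, and then $|H|+\dot\rho\le C\rho^{5/4}$. By \eqref{polar}, $U\ge-C\rho^{5/2}$, so $\theta$ is within $o(1)$ of $[\theta_1,\theta_2]$.

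Suppose that this happens for arbitrarily large $\rho_0$, and take a limit solution at these instants. Choose $(x,y)$ with the $x$-axis along the limiting direction of $q$. Since $D\ge c\rho^{3/2}$, the limit has $H(0)=\dot x(0)=0$. Its affine potential does not depend on $x$, because $\rho U_\rho=4U-2Q-4\Lambda=O(D^2)$. Hence $\dot x\equiv0$ and $\dot H=\dot y^2/2$. As $D(0)=1$, either $\dot y(0)\ne0$ or $\ddot y(0)\ne0$. So $H>0=\dot x$ for small $t>0$. The actual solution then reaches $H>\dot\rho$ after a bounded displacement, still in $\Gamma$. This contradicts $\eta_*\notin\mathcal B$.

It follows that in $\Gamma$
\begin{equation}\label{fast}
\dot\rho\ge\frac{\rho^{9/4}}{\rho+6}.
\end{equation}
The right side of \eqref{trans} is then positive, so in fact $H<\dot\rho$ strictly.

\emph{2. It never reaches a side of $\Gamma$.} Suppose that it first does so at $t_1$. There $U<0$, so $H<\dot\rho$ on all of $[0,t_1]$. If $\dot\theta(t_1)\ne0$, all neighbouring solutions leave $\Gamma$ before reaching $H=\dot\rho$. This contradicts $\eta_*\in\partial\mathcal B$.

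If $\dot\theta(t_1)=0$, then $p(t_1)$ is a positive multiple of $q(t_1)$, and this is nearly so for the neighbours. Within angle $\delta/2$ of the side we have $U\le-c\rho^4$, $|F|\le C|U|/\rho_0$ and $|H|\le|p|$. By \eqref{mom}, the direction of $p$ changes there by only $O(1/\rho_0)$. So the neighbours move outward in a narrow cone around the side for the rest of their existence. There $U<0$ and $H<\dot\rho$. Again no neighbour lies in $\mathcal B$, a contradiction.

\emph{3. It has an oscillatory singularity.} The solution stays in $\Gamma$, so by \eqref{fast} it has a singularity. Suppose that this is stiff. By Statement \ref{open}, all neighbours have $H<\dot\rho$ up to some $t_1$ and $H<0$ afterwards. Since $I>0$ in $\Gamma$, none of them lies in $\mathcal B$, a contradiction. The singularity is not radiative either, because $|\phi|\le(1-c)\Phi$ in $\Gamma$. By Statement \ref{class} it is oscillatory.

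\subsection{Measure of the exceptional solutions}

Up to the change $q\to-q$, every radiative or oscillatory solution eventually has $Z>0$ and $\Phi\uparrow\infty$. Use $\Phi$ as time, with $Z=(6H^2+z^2-2U)^{1/2}$:
\[
\frac{d\phi}{d\Phi}=\frac zZ,\qquad \frac{dz}{d\Phi}=\frac{U_\phi-3Hz}Z,\qquad \frac{dH}{d\Phi}=\frac{U-3H^2}Z .
\]
The divergence of this system is $-6H/Z=-d\ln v^2/d\Phi$. So the flow between sections $\Phi=\mathrm{const}$ preserves $v^2\,d\phi\,dz\,dH$. Normalize $v=1$ on an initial section. The measure of a set $E$ in that section then equals the integral of $v^2$ over its image in any later section $\Phi=L$.

By \eqref{ZD}, \eqref{frange} and \eqref{PR}, an oscillatory solution eventually satisfies
\[
|\phi|\le\Phi,\qquad |z|+|H|\le C\Phi^3,\qquad v^2\le C\Phi^{-2}(1+z^2+H^2)^{-1}.
\]
Let $E$ be the set of points of the initial section whose solutions keep $Z>0$, reach all larger $\Phi$, and obey these bounds with a given $C$. Its measure is $O(L^{-1}\ln L)$ as $L\to\infty$, hence zero.

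By Statement \ref{null}, a radiative solution eventually satisfies
\[
v\le C\Phi^{-3},\qquad |z|\le C\Phi^3,\qquad |H|\le C\Phi^2,\qquad |\phi|/\Phi\to1 .
\]
Define $E$ in the same way. The part of $E$ on which $\bigl||\phi|-\Phi\bigr|\le\epsilon\Phi$ for all $\Phi\ge L$ has measure at most $C'\epsilon$, with $C'$ independent of $L$ and $\epsilon$. These parts increase to $E$ as $L\to\infty$, so $E$ has measure zero.

Countably many initial sections and constants $C$ cover all the solutions in question. Combining this section with Statements \ref{open} and \ref{class}, we arrive at the final result.

\begin{stat}\label{main}
Let $\nu=\alpha+\beta+4\gamma\ne0$.
\begin{enumerate}
\item Stiff singularities occur for all values of the constants. The initial data leading to them form a nonempty open subset of the Einstein--Higgs hypersurface.
\item Radiative singularities occur if and only if $\nu<0$.
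\item Oscillatory singularities occur if and only if \eqref{wedge} holds.
\item There are no other singularities, and the initial data in items 2 and 3 have measure zero on the hypersurface.
\end{enumerate}
\end{stat}

For $\alpha,\beta>0$ put $\gamma_0=-\sqrt{\alpha\beta}/2$ and $\gamma_*=-(\alpha+\beta)/4\le\gamma_0$. The zeros of $w$ as a polynomial in $k^2$ have product $\alpha/\beta$. So \eqref{wedge} means that $\gamma_*<\gamma<\gamma_0$ and $\alpha<\beta$. The possibilities are collected in Table \ref{tab}.

\begin{table}[ht]
\centering
\caption{Singularities for $\alpha,\beta>0$. The list is complete in every row except $\gamma=\gamma_*$.}\label{tab}
\smallskip
\begin{tabular}{|l|l|}
\hline
Constants & Singularities\\ \hline
$\gamma\ge\gamma_0$, \ $\gamma\ne\gamma_*$ & stiff\\ \hline
$\gamma_*<\gamma<\gamma_0$, \ $\alpha>\beta$ & stiff\\ \hline
$\gamma_*<\gamma<\gamma_0$, \ $\alpha<\beta$ & stiff, oscillatory\\ \hline
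$\gamma=\gamma_*$ & stiff; also a Big Rip if $\alpha>\beta$\\ \hline
$\gamma<\gamma_*$ & stiff, radiative\\ \hline
\end{tabular}
\end{table}

\begin{Mark}
Oscillatory singularities occur, for example, at $\alpha=1$, $\beta=9$, $\gamma=-2$. They also occur without interaction, at $\gamma=0$, whenever $\alpha<0<\alpha+\beta$.
\end{Mark}

\section{Conclusion}

The analysis establishes the following properties of the model.
\begin{enumerate}
\item For $\alpha+\beta+4\gamma\ne0$ there are three possible types of singularity. Which of them occur is decided by the quartic constants and does not depend on the masses or on $\Lambda$.
\item The law $\kappa\to1$ of \cite{IS24} holds for almost every singular solution of these models. It holds for every singular solution exactly when $\nu>0$ and \eqref{wedge} fails. This includes the values $\alpha=\beta=1$, $\gamma>0$ used in the simulations of \cite{IS24}. A finite future at those values is therefore always a collapse with $a\sim a_0s^{1/3}$.
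\item A flat isotropic universe with a polynomial potential can bounce infinitely many times before it reaches a singularity at finite time. The fields then move along asymptotically null segments, which are reflected at the zero rays of the quartic potential. The exponents $5/9$ and $8/9$ of the envelopes of the scale factor do not depend on the constants.
\item A Big Rip is possible only on the hyperplane $\gamma=-(\alpha+\beta)/4$, and it does occur there if $\alpha>\beta$. A full list of the singularities on this hyperplane has not been obtained here.
\end{enumerate}

\end{document}
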